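\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}

\title{\bf The largest non-secant linear subspaces\\ of the secant varieties of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{1. Introduction.}

Let $C$ be a smooth connected complex projective curve of genus $g$, embedded in $\PP^N$ by the complete linear system $|L\otimes\omega_C|$, and let $m=\deg L$. The secant variety $\Sigma_d$ is the union of the spans $\langle Z\rangle$ of the effective divisors $Z$ of degree $d$. Call a linear subspace of $\Sigma_d$ \emph{exceptional} if it lies in none of these spans. We ask when such subspaces exist, and how large they can be.

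Voisin [9] proved that if $g>0$ and $m\ge 2d+3$, exceptional subspaces have dimension at most $d-2$. She conjectured that $m>2d$ is enough for this conclusion (see [6, \S1.3]). Related estimates outside her range are due to Soul\'e [6], [7], [8].

We compute the maximal dimension of an exceptional subspace for every $C$ and every $L$ with $m>2d$. In fact we only assume that
\begin{equation}\tag{$*$}
H^0(L^{-1}(D))=0\quad\text{for every effective divisor $D$ of degree $2d$.}
\end{equation}
Consider triples $(A,n,B)$, where $A$ is a globally generated line bundle of positive degree, $n\ge1$ is an integer, and $B$ is an effective divisor, possibly zero. Such a triple is \emph{admissible} if
\[
n\deg A+\deg B=d\qquad\text{and}\qquad H^0\big(A^{2n+1}\otimes L^{-1}(B)\big)\neq0 .
\]

\begin{theorem}
Assume $(*)$, for instance $m\ge 2d+1$. Then $\Sigma_d$ contains an exceptional subspace if and only if there is an admissible triple. In that case the maximal dimension of an exceptional subspace is equal to the maximum, over all admissible triples, of
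\[
2n-1+\deg B\;=\;d-1-n(\deg A-2).
\]
\end{theorem}

The theorem does not assert that every exceptional subspace comes from a triple. It does settle Voisin's conjecture, which is true for non-hyperelliptic curves of genus at least $3$, and has counterexamples for all $g\ge1$ and $d\geq2$:

\begin{corollary}
Let $g>0$ and $m\ge 2d+1$. Then $\Sigma_d$ contains no $\PP^d$. It contains a $\PP^{d-1}$ other than the $\langle Z\rangle$ if and only if $d\ge2$ and there is a globally generated line bundle $A$ of degree $2$ such that either $L\simeq A^d(x)$ for some $x\in C$, or $d$ is even and $L\simeq A^{d+1}$.
\end{corollary}

In the range treated in [9], the bound $d-2$ is replaced by the optimal one:

\begin{corollary}
If $m>3d$, there is no exceptional subspace. If $2d+3\le m\le 3d$, every exceptional subspace has dimension at most
\[
\delta_0=\Big\lfloor\frac{3d-m}{2}\Big\rfloor+1,
\]
except when $d=3n$ and $L\simeq A^{2n+1}$ with $A$ globally generated of degree $3$; then $m=2d+3$ and the maximal dimension is $2n-1$. For all $m,d$ in this range, an exceptional subspace of dimension $\delta_0$ exists for some pair $(C,L)$ of any given genus, and for every pair $(C,L)$ with $4g-1\le m-d$.
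\end{corollary}

An elementary count gives a complement which does not require $(*)$.

\begin{proposition}
Let $C\subset\PP^N$ be any smooth nondegenerate curve, with $N\ge2d$. Then the union $\Sigma_d$ of the $\langle Z\rangle$ contains no $\PP^d$. If it contains a $\PP^{d-1}$ other than the $\langle Z\rangle$, the projection of $C$ from this $\PP^{d-1}$ is not birational onto its image.
\end{proposition}

Several ingredients of the proof of the theorem are taken from [9]: the two inductive reductions, the linear equivalence of the divisors $Z$ which occur, and the idea of differentiating the inclusion of the subspace in $\langle 2Z\rangle$. The examples are built from the classical scrolls swept out by pencils (see [4]). In place of the Hopf lemma used in [9], we divide the moving points of $Z$ into blocks. When there are several blocks, we show that a maximal subspace is a join, and that each block moves in a one-dimensional family.

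\section*{2. Proof of the theorem.}

We begin with notation and standard facts (see [1], [2]). Let $E=H^0(L\otimes\omega_C)^*=H^1(L^{-1})$, so that $\PP^N=\PP(E)$. For an effective divisor $D$ we have $\langle D\rangle=\PP(E_D)$, where $E_D$ is the kernel of the surjection $H^1(L^{-1})\to H^1(L^{-1}(D))$. A local coordinate and a local trivialization of $L\otimes\omega_C$ give a local holomorphic lift $\gamma$ of $C\to\PP(E)$ to $E$. The space $E_D$ is spanned by the derivatives $\gamma^{(k)}(x)$, $0\le k<\operatorname{mult}_xD$.

A linear relation between these vectors will be called a \emph{relation on $D$}. By Serre duality, the relations on $D$ form a space isomorphic to $H^0(L^{-1}(D))$. Thus $(*)$ says that there is no nonzero relation on a divisor of degree at most $2d$. It follows that in these degrees the $E_D$ form vector bundles on the symmetric products, that $\Sigma_d$ is closed, and that
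\begin{equation}\label{meet}
E_D\cap E_{D'}=E_{\min(D,D')}\qquad\text{if }\deg D+\deg D'\le 2d .
\end{equation}

We use the general position theorem [1, p.~109] in the following form. Suppose that a base point free linear system of projective dimension $r$ maps a smooth curve birationally onto its image. If $Q$ is a general effective divisor of degree at most $r-1$, the base divisor of the members containing $Q$ is exactly $Q$.

The first lemma gives one half of the theorem.

\begin{lemma}
If $(A,n,B)$ is admissible, $\Sigma_d$ contains an exceptional subspace of dimension $2n-1+\deg B$.
\end{lemma}

\begin{proof}
Choose $f:C\to\PP^1$ with $f^*\OO(1)=A$. Admissibility gives a nonzero map $\OO(-2n-1)\to f_*(L^{-1}(B))$. By $(*)$ we have $H^0(A^{2n}\otimes L^{-1}(B))=0$, so $f_*(L^{-1}(B))$ is a sum of line bundles of degree at most $-2n-1$. The map is therefore a split injection, and induces an injection
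\[
j:H^1(\PP^1,\OO(-2n-1))\hookrightarrow H^1(L^{-1}(B))=E/E_B .
\]
Let $U\subset E$ be the preimage of $\operatorname{Im}j$. It has dimension $2n+\deg B$.

If $\eta\in H^1(\OO(-2n-1))$ is killed by a binary form with divisor $D$, then $j(\eta)\in E_{B+f^*D}/E_B$. Every $\eta$ is killed by a nonzero form of degree $n$, because $h^0(\OO(n))>h^1(\OO(-n-1))$. Hence $\PP(U)\subset\Sigma_d$.

Every linear form kills some $\eta\ne0$, so $U\cap E_{B+f^*\tau}\not\subset E_B$ for all $\tau\in\PP^1$. Given $Z$ of degree $d$, choose $\tau$ with $f^*\tau$ disjoint from $Z$. Then $E_Z\cap E_{B+f^*\tau}\subset E_B$ by \eqref{meet}, and so $U\not\subset E_Z$.
\end{proof}

For the other half we need some linear algebra. Let $I$ be a nonempty finite set, and $V\subset\CC^I$ a subspace on which no coordinate vanishes identically. Vectors of $\CC^I$ are multiplied coordinatewise, and $V^2$ denotes the span of the products $vv'$, $v,v'\in V$. For $S\subset I$ we regard $\CC^S$ as a subspace of $\CC^I$, and let $r(S)$ be the dimension of the projection of $V$ to $\CC^S$. We say that $V$ is \emph{indecomposable} if there is no partition $I=S\sqcup S'$ into nonempty sets with $V=(V\cap\CC^S)\oplus(V\cap\CC^{S'})$.

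\begin{lemma}\label{blocks}
There is a partition $I=I_1\sqcup\dots\sqcup I_\nu$ with the following properties, where $V_i$ and $K_i$ are the image and the kernel of the projection $V\to\CC^{I_i}$.
\begin{itemize}
\item[(a)] Each $V_i\subset\CC^{I_i}$ is indecomposable.
\item[(b)] If $\nu=1$, then $\dim V^2\ge 2\dim V-1$.
\item[(c)] If $\nu\ge2$, then $K_i^2=\bigoplus_{j\ne i}V_j^2$ for every $i$. In particular $V^2=\bigoplus_jV_j^2$.
\end{itemize}
\end{lemma}

The construction of the partition is a standard argument on submodular functions (compare [3]). Part (b) is closely related to the Kneser theorem for codes of Mirandola and Z\'emor [5].

\begin{proof}
Let $J\subset I$ be maximal with the property that $|S|\le 2r(S)-1$ for all nonempty $S\subset J$. Call a nonempty $S\subset J$ \emph{tight} if equality holds. Singletons are tight. If two tight sets meet, their union is tight, since
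\[
|S\cup S'|\ge 2r(S)+2r(S')-2r(S\cap S')-1\ge 2r(S\cup S')-1 .
\]
So the maximal tight sets $J_1,\dots,J_\nu$ form a partition of $J$.

If $a\notin J$, maximality gives a nonempty $S\subset J$ with $|S|\ge 2r(S\cup\{a\})-1$. Then $S$ is tight and $r(S\cup\{a\})=r(S)$. Attach $a$ to the $J_i$ containing one such $S$. This gives a partition of $I$ into sets $I_i\supset J_i$, with $w_i:=r(I_i)=r(J_i)$ and $|J_i|=2w_i-1$.

A decomposition of $V_i$ along $I_i=S\sqcup S'$ would give $|J_i|\le(2r(S)-1)+(2r(S')-1)=2w_i-2$. This proves (a).

For (b), it suffices to show that $V^2\to\CC^J$ is onto. Otherwise a form $\sum_{a\in S}c_av_av'_a$, with $S\subset J$ nonempty and all $c_a\ne0$, vanishes on $V$. The projection of $V$ to $\CC^S$ is then isotropic for a nondegenerate form. So $2r(S)\le|S|$, a contradiction.

For (c), the inclusion $K_i^2\subset\bigoplus_{j\ne i}V_j^2$ is clear. Suppose that it is strict. Then there are a nonempty set $P$ of indices $j\neq i$ and nonzero linear forms $\varphi_j$ on $V_j^2$, $j\in P$, whose sum vanishes on $K_i^2$. The symmetric form $\sum_{j\in P}\varphi_j(v_jv'_j)$ on $\bigoplus_{j\in P}V_j$ has rank at least $|P|$. The image $K$ of $K_i$ in this space is isotropic, so it has codimension at least $|P|/2$. On the other hand, $J_i\cup\bigcup_{j\in P}J_j$ is not tight, which reads
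\[
(2w_i-1)+\sum_{j\in P}(2w_j-1)<2(w_i+\dim K)-1 .
\]
So $K$ has codimension less than $|P|/2$, a contradiction.
\end{proof}

Let now $\PP(U)\subset\Sigma_d$ be exceptional. We prove by induction on $d$, for all $L$ satisfying $(*)$, that there is an admissible triple with
\begin{equation}\label{goal}
\dim U\le 2n+\deg B .
\end{equation}
We may assume that $\PP(U)$ is maximal among the linear subspaces of $\Sigma_d$. If $\PP(U)\subset\Sigma_{d-1}$, we apply the induction hypothesis and add a point to $B$. Otherwise, by \eqref{meet}, a general $t\in U$ lies in $E_{Z_t}$ for a unique $Z_t$ of degree $d$.

Suppose that a point $x$ belongs to all the $Z_t$. Then $d\ge2$, since $U$ is exceptional. The pair $(L(-x),d-1)$ satisfies $(*)$, and the image of $U$ in $E/E_x=H^1(L^{-1}(x))$ defines an exceptional subspace for this pair. We apply the induction hypothesis and add $x$ to $B$. So we may assume that the $Z_t$ have no fixed point.

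On a small ball $\Omega\subset U$ we can then write
\[
Z=Z_t=\sum_{a\in I}\mu_a\,x_a(t),\qquad M=M_t=\sum_{a\in I}x_a(t),
\]
where the $x_a$ are nonconstant holomorphic maps to disjoint coordinate discs of $C$. Both $t\mapsto Z_t$ and $t\mapsto M_t$ are rational maps from the vector space $U$ to symmetric products of $C$. Hence the classes of $Z_t$ and $M_t$ in $\operatorname{Pic}C$ are constant. We shall shrink $\Omega$ freely, so that the ranks which occur are constant.

For $u\in U$ let $\partial_u$ be the derivative in the direction $u$, and put
\[
\dot u=(\partial_ux_a)_{a\in I}\in\CC^I,\qquad V=V_t=\{\dot u\mid u\in U\},\qquad w=\dim V .
\]
The function $r$ attached to $V_t$ is independent of $t$, so one partition $I_1,\dots,I_\nu$ satisfies Lemma~\ref{blocks} for all $t$.

Write $t=\sum_ap_a(t)$ with $p_a(t)\in E_{\mu_ax_a}$. The coefficient $\lambda_a$ of $\gamma^{(\mu_a-1)}(x_a)$ in $p_a$ is nonzero, because $[t]\notin\Sigma_{d-1}$. Put $\lambda=(\lambda_a)\in\CC^I$. As $\deg(Z+M)\le2d$, the coefficients of the $\gamma^{(\mu_a)}(x_a)$ define a linear map $\theta:E_{Z+M}\to\CC^I$ with kernel $E_Z$. Differentiating $t=\sum p_a(t)$ gives
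\begin{equation}\label{first}
u=\sum_a\partial_up_a\in E_{Z+M},\qquad\theta(u)=\lambda\dot u\qquad(u\in U).
\end{equation}
A second differentiation gives the following.

\begin{lemma}\label{second}
For each $q\in V^2$ there is a unique relation on $Z+2M$ in which $\gamma^{(\mu_a+1)}(x_a)$ has coefficient $\lambda_aq_a$ for all $a$. Moreover, there are linear maps $h_a:V^2\to E$ such that
\[
h_a(\dot u\dot u')=\partial_u\partial_{u'}p_a,\qquad\sum_ah_a=0 .
\]
\end{lemma}

\begin{proof}
Expanded by the Leibniz rule, the identity $\sum_a\partial_u\partial_{u'}p_a=0$ is such a relation for $q=\dot u\dot u'$. Existence follows by linearity. Uniqueness holds because there is no nonzero relation on $Z+M$. Define $h_a(q)$ as the sum of the terms at $x_a$ in the relation attached to $q$.
\end{proof}

\begin{lemma}
If $\nu=1$, there is an admissible triple with $n=1$ satisfying \eqref{goal}.
\end{lemma}

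\begin{proof}
We first show that
\begin{equation}\label{dim}
\dim U\le w+1+\deg(Z-M).
\end{equation}
By \eqref{first}, $U\cap E_Z$ has codimension $w$ in $U$. For $u\in U\cap E_Z$, let $\kappa(u)\in\CC^I$ be the vector of coefficients of the $\gamma^{(\mu_a-1)}(x_a)$ in $u$. For small $\epsilon$ we have $x_a(t+\epsilon u)=x_a(t)$ for all $a$. Since the map $(x_a)_{a\in I}$ has constant rank, this gives $V_{t+\epsilon u}=V_t$. Applying \eqref{first} at $t$ and at $t+\epsilon u$, we get
\[
\lambda V=\theta(U)=(\lambda+\epsilon\kappa(u))V .
\]
So multiplication by $\kappa(u)/\lambda$ preserves $V$, and $V$ is the sum of its eigenspaces. As $V$ is indecomposable, $\kappa(u)\in\CC\lambda$. The kernel of $\kappa$ lies in $E_{Z-M}$, and \eqref{dim} follows.

The line bundle $\mathcal F=L^{-1}(Z+2M)$ does not depend on $t$, and $h^0(\mathcal F)\ge2w-1$ by Lemmas~\ref{blocks} and~\ref{second}. The complete linear system $|M|$ has no base point and has dimension at least $w$. Let $\pi:C\to C'$ be the induced map onto the normalization of its image. We claim that there is an integer $k\ge0$ such that, for every effective divisor $Q$ of degree $k$ on $C'$,
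\begin{equation}\label{Q}
k\le w-1,\qquad\deg\pi^*Q\ge w-1,\qquad H^0(\mathcal F(-2\pi^*Q))\ne0 .
\end{equation}

If $w=1$ or $\deg\pi=1$, take $k=w-1$.

Otherwise take $k=\lfloor w/2\rfloor$; the two inequalities then hold. Choose $a_1,\dots,a_w\in I$ such that the coordinates $v_{a_i}$ form a basis of $V^*$, and let $v^1,\dots,v^w$ be the dual basis of $V$. Some product $q=v^1v^j$ with $j\geq2$ is nonzero, since otherwise $V$ would decompose along the support of $v^1$. This product vanishes at all the $a_i$.

Put $y_i=\pi(x_{a_i})$. Each $M_t$ is reduced and is a pull-back from $C'$. So it is a union of unramified fibres of $\pi$, and the coordinates of $V$ belonging to one fibre are proportional. Thus the $y_i$ are distinct, and $q$ vanishes at all points of the fibres over them. Lemma~\ref{second} now gives
\[
H^0\big(\mathcal F(-\pi^*(y_1+\dots+y_w))\big)\ne0 .
\]
As $t$ varies, $(y_1,\dots,y_w)$ fills an open subset of $C'^w$. By semicontinuity the nonvanishing holds on all of $C'^w$. Since $2k\le w$, this proves \eqref{Q}.

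Choose $Q$ general, and put $A=\OO(M-\pi^*Q)$ and $B=Z-M+\pi^*Q$. By the general position theorem on $C'$, the bundle $A$ is globally generated, and it has at least two independent sections. We have $\deg A+\deg B=d$ and $A^3\otimes L^{-1}(B)=\mathcal F(-2\pi^*Q)$. So $(A,1,B)$ is admissible, and \eqref{goal} follows from \eqref{dim} and \eqref{Q}.
\end{proof}

From now on $\nu\ge2$. Let $Z_i$ and $M_i$ be the parts of $Z$ and $M$ indexed by $I_i$, and put $p_i=\sum_{a\in I_i}p_a$ and $h_i=\sum_{a\in I_i}h_a$.

\begin{lemma}\label{join}
The space $U$ is the direct sum of the spaces $T_i=U\cap E_{Z_i+M_i}$. We have $p_i\in T_i$ and $\theta(T_i)=\lambda V_i$, and the line bundles $\OO(M_i)$ are globally generated.
\end{lemma}

\begin{proof}
Fix $i$. Choose coordinates $(s,y)$ on $\Omega$ in which the fibres of $t\mapsto(x_a(t))_{a\in I_i}$ are given by $s=\mathrm{const}$. Let $F_i\subset E_{Z_i}$ be the span of $p_i$ and of its derivatives of all orders in the variables $y$. Put
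\[
\widetilde T_i=F_i+\operatorname{Im}dp_i\subset E_{Z_i+M_i}.
\]
These spaces form vector bundles on $\Omega$, and $\theta(\widetilde T_i)=\lambda V_i$. The sum $\widetilde U=\sum_i\widetilde T_i$ is direct by $(*)$, and it contains $U$ by \eqref{first}. We show that $\widetilde U$ is independent of $t$.

Let $u,u'\in U$ be the values at $t$ of two coordinate vector fields $\partial_y,\partial_{y'}$ along the fibres. By the chain rule, $\partial_y\partial_{y'}p_i$ differs from $h_i(\dot u\dot u')$ by an element of $\operatorname{Im}dp_i$. Such products $\dot u\dot u'$ span $K_i^2$. By Lemma~\ref{blocks}(c), it follows that
\begin{equation}\label{mixed}
h_i(V_j^2)\subset\widetilde T_i\qquad(j\ne i).
\end{equation}
Since $K_i\cdot V\subset\bigoplus_{j\ne i}V_j^2$, this gives $\partial_y(\partial_up_i)\in\widetilde T_i$ for every $u\in U$. So $\widetilde T_i$ is stable under the $\partial_y$. Hence $\partial_s\partial_y^\alpha p_i=\partial_y^\alpha\partial_sp_i\in\widetilde T_i$ for every multi-index $\alpha$. Thus all first derivatives of sections of $F_i$ lie in $\widetilde T_i$.

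For $q\in V_i^2$ we have $h_i(q)=-\sum_{j\ne i}h_j(q)\in\widetilde U$, by \eqref{mixed} for the other blocks. So $h_i(V^2)\subset\widetilde U$, and all first derivatives of sections of $\operatorname{Im}dp_i$ lie in $\widetilde U$. Therefore $\widetilde U$ is stable under differentiation, and is constant.

Consider the addition map from the product of the total spaces of the bundles $F_i$ to $\widetilde U$. Its values lie in spaces $E_{Z_1(t_1)+\dots+Z_\nu(t_\nu)}$, hence in the cone over $\Sigma_d$. Its differential at $(p_1(t),\dots,p_\nu(t))$ is onto. So $\PP(\widetilde U)\subset\Sigma_d$, and $\widetilde U=U$ by maximality. Since the sum of the $E_{Z_i+M_i}$ is direct, $T_i=\widetilde T_i$.

Applying $\theta$, we find $V=\bigoplus V_i$. So the divisors $M_i$ move independently of each other. The class of their sum is constant, hence so is the class of each. As $M_i$ has no fixed point, $\OO(M_i)$ is globally generated.
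\end{proof}

Fix $u\in U$ such that no $\partial_ux_a$ vanishes on $\Omega$, and write $\partial=\partial_u$. Consider a finite expression $\sum f_{a,k}\gamma^{(k)}(x_a)$ with holomorphic coefficients. Define its \emph{order} at $a$ to be $1+\max\{k\mid f_{a,k}\not\equiv0\}$, or $0$ if all the $f_{a,k}$ vanish. By the Leibniz rule,
\begin{equation}\label{order}
\text{$\partial$ raises each nonzero order by exactly one, and leaves the other orders zero.}
\end{equation}
The orders of a section of $E_{Z+M}$ are those of its expression in the basis $\gamma^{(k)}(x_a)$, $k\le\mu_a$.

The next step is global. It uses the fact that the complements of a fixed subspace of $U$ form an affine open subset of a Grassmannian, which contains no complete curve.

\begin{lemma}\label{curve}
Each $V_i$ has dimension $1$.
\end{lemma}

\begin{proof}
Put $I'=I\setminus I_i$, $T'=\bigoplus_{j\ne i}T_j$ and $x(t)=(x_a(t))_{a\in I}$. For $z\in C^I$ and $S\subset I$, let $Y_S(z)=\sum_{a\in S}(\mu_a+1)z_a$. Let $\mathcal G$ be the Zariski closure of the set of triples $(x(t),T_i(t),T'(t))$, $t\in\Omega$, in the product of $C^I$ and two Grassmannians of $U$. It is an irreducible projective variety, and each of its points $(z,G,G')$ satisfies
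\[
G\subset E_{Y_{I_i}(z)},\qquad G'\subset E_{Y_{I'}(z)} .
\]

We first show that $T'$ is not constant. Suppose that it is. Given $(z,G,G')\in\mathcal G$, choose $t$ such that $Y_{I'}(x(t))$ is disjoint from $Y_{I_i}(z)$. Then \eqref{meet} gives $G\cap T'=0$. So $G$ is a complement of $T'$ at every point of $\mathcal G$, and $T_i$ is constant as well. Hence $\partial^2p_i\in T_i\subset E_{Z_i+M_i}$. By \eqref{order} this is a nonzero relation on $Z_i+2M_i$, so $3\deg Z_i>2d$. The same argument applied to $\sum_{j\ne i}p_j\in T'$ gives $3(d-\deg Z_i)>2d$. These two inequalities are incompatible.

We can therefore choose an irreducible projective curve $\Gamma\subset\mathcal G$ on which $G'$ is not constant. For each $t\in\Omega$ there is a point $(z,G,G')\in\Gamma$ with $G'\cap T_i(t)\ne0$. Let $S$ be the set of those $a\in I_i$ for which $x_a(t)=z_{b(a)}$ for some $b(a)\in I'$. By \eqref{meet}, the following two conditions hold:
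\begin{itemize}
\item $U\cap E_{Y_S(x(t))}\ne0$;
\item $(x_a(t))_{a\in S}$ lies in the image of $\Gamma$ under $z\mapsto(z_{b(a)})_{a\in S}$.
\end{itemize}
For given $S$ and $b$, these conditions define a closed analytic subset of $\Omega$. There are finitely many pairs $(S,b)$, so one pair works for all $t$. For this pair $S$ is nonempty, and $r(S)=1$ by the second condition.

Take a nonzero local section of $U\cap E_{Y_S}$. If it is a section of $E_Z$, its derivative by $\partial$ is again a section of $U\cap E_{Y_S}$. By \eqref{order}, after finitely many steps we reach a section on which $\theta$ is not zero. Thus, for some $t$, the space $V_i$ contains a nonzero vector $v$ supported in $S$. As $r(S)=1$, we have $V_i=\CC v\oplus\operatorname{Ker}(V_i\to\CC^S)$. Since $V_i$ is indecomposable, $S=I_i$ and $\dim V_i=1$.
\end{proof}

We can now finish the proof. Put $e_i=\dim T_i$ and $e=\dim U=\sum e_i$. We have $e_i\ge2$, because $\theta$ kills $p_i\ne0$ but does not kill $T_i$. Hence $e\ge2\nu$.

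Let $T_i^k$ consist of the sections $\sigma$ of $T_i$ such that $\sigma,\partial\sigma,\dots,\partial^{k-1}\sigma$ lie in $E_{Z_i}$. For such a section, $\partial^k\sigma$ lies in $T_i$. On $T_i^k$ the map $\sigma\mapsto\theta(\partial^k\sigma)$ is linear over the holomorphic functions, and its kernel is $T_i^{k+1}$. It takes values in $\lambda V_i$, which is a line by Lemma~\ref{curve}. So the rank drops by at most one at each step, and $T_i^{e_i-1}$ contains a nonzero section $\sigma_i$.

Let $k_i\ge e_i-1$ be the first integer with $\theta(\partial^{k_i}\sigma_i)\not\equiv0$; it exists by \eqref{order}. A nonzero vector of the line $\lambda V_i$ has no zero coordinate in $I_i$. By \eqref{order}, the order of $\sigma_i$ at each $a\in I_i$ is thus positive and equal to $\mu_a+1-k_i$. In particular
\[
B_i=Z_i-k_iM_i
\]
is effective. At a general $t$, the $e+1$ vectors $\sigma_i,\partial\sigma_i,\dots,\partial^e\sigma_i$ of $U$ are linearly dependent, and their expressions have strictly increasing orders. This gives a nonzero relation on $(e+1)M_i+B_i$, that is,
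\begin{equation}\label{last}
H^0\big(L^{-1}((e+1)M_i+B_i)\big)\ne0 .
\end{equation}

Choose $i$ with $\deg M_i$ minimal. Put $A=\OO(M_i)$, which is globally generated by Lemma~\ref{join}, and $n=\lceil e/2\rceil$. Then $n\le e-\nu$, so
\[
n\deg A+\deg B_i\le\sum_j(e_j-1)\deg M_j+\deg B_i\le\sum_j\deg Z_j=d .
\]
Enlarge $B_i$ to a divisor $B$ of degree $d-n\deg A$. Since $2n\ge e$, the triple $(A,n,B)$ is admissible by \eqref{last}, and it satisfies \eqref{goal}. \qed

\section*{3. Proof of the corollaries and of the proposition.}

For an admissible triple write $c=\deg A$ and $b=\deg B$. Then $L\simeq A^{2n+1}(B-R)$ with $R$ effective. Taking degrees, we get
\begin{equation}\label{num}
nc\le d,\qquad(n+1)c\ge m-d,\qquad\text{hence}\qquad c\ge m-2d .
\end{equation}

\begin{proof}[Proof of Corollary 1]
As $g>0$, we have $c\ge2$. So $d-1-n(c-2)\le d-1$, with equality exactly when $c=2$. In that case $d=2n+b$ and $b+\deg R=2d+2-m\le1$. There are three possibilities:
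\begin{itemize}
\item $B=R=0$. Then $d=2n$ and $L\simeq A^{d+1}$.
\item $B=0$ and $R=x'$. Then $d=2n$ and $L\simeq A^d(x)$, where $x+x'\in|A|$.
\item $B=x$ and $R=0$. Then $d=2n+1$ and $L\simeq A^d(x)$.
\end{itemize}
Conversely, in each case of the statement these formulas define an admissible triple with $c=2$.
\end{proof}

\begin{proof}[Proof of Corollary 2]
If an admissible triple exists, \eqref{num} gives $m\le2d+c\le3d$. Let $m\ge2d+3$, so that $c\ge3$. If $c\ge4$, then
\[
n(c-2)=\frac{(n+1)c}2-2+\frac{(n-1)(c-4)}2\ge\frac{m-d}2-2,
\]
and so $d-1-n(c-2)\le\delta_0$. If $c=3$, all the inequalities in \eqref{num} are equalities. Hence $B=R=0$, $d=3n$ and $L\simeq A^{2n+1}$. For such $d$ and $L$ the triple $(A,n,0)$ is admissible, and it gives the dimension $2n-1\ge\delta_0$.

For the last assertion, take $n=1$ and $c=\lceil(m-d)/2\rceil$, so that $2\le c\le d$. Choose effective divisors $B$ and $R$ of degrees $d-c=\delta_0-1$ and $2c+d-m$. In every genus there is a curve with a globally generated line bundle $A$ of degree $c$, and we can take $L=A^3(B-R)$. If instead $(C,L)$ is given and $4g-1\le m-d$, let $A$ be a cube root of $L(R-B)$. It has degree $c\ge2g$, so it is globally generated. In both cases Lemma~1 applies.
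\end{proof}

\begin{proof}[Proof of the proposition]
Write again $\PP^N=\PP(E)$ and $\langle Z\rangle=\PP(E_Z)$. Let $\PP(U)\subset\Sigma_d$, with $\dim U=d$ or $d+1$. There is an irreducible locally closed $W\subset C^{(d)}$ such that the spaces $U\cap E_Z$, $Z\in W$, have constant dimension $s\ge1$ and have dense union in $U$. With $w=\dim W$, we have $\dim U\le w+s$.

The hyperplanes containing $\PP(U)$ cut out a linear system $\mathcal V$ on $C$, of vector dimension $N+1-\dim U\ge d\ge w$. A general $Z\in W$ contains a general effective divisor $Q$ of degree $w$, so it imposes at least $w$ conditions on $\mathcal V$. On the other hand, it imposes exactly $\dim E_Z-s\le d-s$ conditions. Hence $\dim U\le w+s\le d$, which proves the first assertion.

If $\dim U=d$, then $Z$ and $Q$ impose the same conditions on $\mathcal V$, and $w\le d-1\le N-d-1$. Suppose that $\mathcal V$ maps $C$ birationally onto its image in $\PP^{N-d}$. By the general position theorem, $Z=Q+B'$ with $B'$ contained in the base divisor of $\mathcal V$. Then $E_{B'}\subset U$ and $E_Q\cap U=0$, so $U\cap E_Z=E_{B'}$. There are only finitely many such $B'$. Hence $U=E_{B'}$ for one of them, necessarily of degree $d$.
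\end{proof}

\section*{References.}

\noindent[1] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris: \emph{Geometry of algebraic curves}, Vol.~I, Springer, 1985.

\smallskip\noindent[2] A. Bertram: Moduli of rank 2 vector bundles, theta divisors, and the geometry of curves in projective space, \emph{J. Diff. Geom.} 35, 1992, 429--469.

\smallskip\noindent[3] J. Edmonds: Submodular functions, matroids, and certain polyhedra, in \emph{Combinatorial structures and their applications}, Gordon and Breach, 1970, 69--87.

\smallskip\noindent[4] D. Eisenbud, J. Harris: On varieties of minimal degree (a centennial account), \emph{Proc. Sympos. Pure Math.} 46, Part 1, 1987, 3--13.

\smallskip\noindent[5] D. Mirandola, G. Z\'emor: Critical pairs for the product Singleton bound, \emph{IEEE Trans. Inform. Theory} 61, 2015, 4928--4937.

\smallskip\noindent[6] C. Soul\'e: Secant varieties and successive minima, \emph{J. Algebraic Geom.} 13, 2004, 323--341 (section numbers as in arXiv:math/0110254).

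\smallskip\noindent[7] C. Soul\'e: Semi-stable extensions on arithmetic surfaces, arXiv:math/0505079.

\smallskip\noindent[8] C. Soul\'e: Very stable extensions on arithmetic surfaces, arXiv:1009.6191.

\smallskip\noindent[9] C. Voisin: On linear subspaces contained in the secant varieties of a projective curve (appendix to [6]), \emph{J. Algebraic Geom.} 13, 2004, 343--347.

\end{document}
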